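\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\M{\mathbb M}
\newcommand\mnd{\M_n^d}
\newcommand\gdel{{\mathcal G}_\delta}
\newcommand\bdel{{\mathcal B}_\delta}
\newcommand\sgd{{\mathcal S}(\gdel)}

\title{The non-commutative Julia Inequality without models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the McCarthy--Pascoe Julia inequality on non-commutative
polynomial polyhedra. It uses one $2$-by-$2$ similarity and the Cauchy--Schwarz inequality.
The same argument covers commuting variables directly.
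\end{abstract}

\section{Introduction}

Let $\phi$ be a holomorphic self-map of the unit disk $\D$, and suppose that the ratio
$(1-|\phi(z)|^2)/(1-|z|^2)$ has a finite lower limit $\alpha$ at a point $\tau$ of the circle.
By a theorem of G.~Julia \cite{ju20} and C.~Carath\'eodory \cite{car29}, some unimodular
$\omega$ satisfies
\[
\frac{|\phi(z)-\omega|^2}{1-|\phi(z)|^2} \ \leq\ \alpha\,\frac{|z-\tau|^2}{1-|z|^2},
\qquad z\in\D .
\]
The traditional proof writes down the Schwarz--Pick lemma for two points and sends one of them
to $\tau$.

Versions for the ball and the polydisk can be found in the work of W.~Rudin
\cite[Sec.~8.5]{rud80} and M.~Abate \cite{ab98}, and a Hilbert space treatment of the bidisk in
\cite{amy12}. In non-commuting variables, G.~Popescu \cite{po10} dealt with the row ball,
and S.~Belinschi \cite{bel17} with half-planes. J.E.~McCarthy and J.E.~Pascoe \cite{mp18}
proved an inequality valid at the boundary of an arbitrary non-commutative polynomial
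polyhedron. They derived it from the model theorem of J.~Agler and McCarthy \cite{am15}.

In this note we obtain their inequality from the definition of a non-commutative function, by
the traditional route. The two-point estimate that is needed comes from evaluating the function
at a tuple similar to the direct sum of the two points. That device goes back to Agler
\cite{ag90} in commuting variables, and was used by Belinschi \cite{bel17} and by Belinschi and
V.~Vinnikov \cite{bv17} in non-commuting ones. Section~\ref{secb} compares the arguments;
nothing quoted there is used in our proofs.

\subsection{Non-commutative Functions}

We keep the notation of \cite{mp18}; for the general theory, see \cite{kvv14}.
Write $\mnd$ for the set of $d$-tuples of complex $n$-by-$n$ matrices. Direct sums and
similarities of tuples are taken one component at a time. Fix a matrix $\delta$, not necessarily
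square, of polynomials in $d$ non-commuting variables. It determines the polynomial polyhedron
\[
\gdel \ =\ \bigcup_{n\geq 1}\ \{x\in\mnd \ :\ \|\delta(x)\|<1\},
\]
which is closed under direct sums. Its boundary, taken in each $\mnd$, is denoted $\bdel$.
By continuity, $\|\delta(T)\|=1$ for every $T\in\bdel$.

\begin{definition}\label{defa1}
A function $\phi$ on $\gdel$ is in the Schur class $\sgd$ if it sends each
$x\in\gdel\cap\mnd$ to an $n$-by-$n$ matrix of norm less than $1$, and
\[
\phi(x\oplus y)=\phi(x)\oplus\phi(y),\qquad \phi(sxs^{-1})=s\,\phi(x)\,s^{-1}
\]
whenever $x$, $y$ and $sxs^{-1}$ lie in $\gdel$.
\end{definition}

We let a scalar $2$-by-$2$ matrix $s$ act on any space of the form
${\mathcal H}\oplus{\mathcal H}$, by reading its entries as multiples of the identity.
If $s$ is invertible, $X,Z\in\gdel\cap\mnd$, and $Y=s(X\oplus Z)s^{-1}$, then the equation
\begin{equation}\label{eqa1}
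f(Y)\ =\ s\,\bigl(f(X)\oplus f(Z)\bigr)\,s^{-1}
\end{equation}
always holds for $f=\delta$, because the entries of $\delta$ are polynomials. (As usual, rows and
columns are ordered so that $\delta(X\oplus Z)=\delta(X)\oplus\delta(Z)$.)
By Definition~\ref{defa1}, it holds for $f=\phi\in\sgd$ provided that $Y\in\gdel$.

\subsection{Principal Results}

The Julia quotient of $\phi\in\sgd$ is
\[
q(Z)\ =\ \frac{\|I-\phi(Z)^*\phi(Z)\|}{1-\|\delta(Z)\|^2},
\]
and a point of $\bdel$ at which $q$ has a finite lower limit is called a B-point.
The theorem of McCarthy and Pascoe reads as follows.

\medskip
\noindent{\bf Theorem~\ref{thmju}.}
{\em Let $\phi\in\sgd$, let $T\in\bdel\cap\mnd$, and assume that
$\alpha=\liminf_{\gdel\ni Z\to T}q(Z)$ is finite. Then there is an $n$-by-$n$ unitary $W$ with
\[
\frac{\|\phi(Z)-W\|^2}{\|I-\phi(Z)^*\phi(Z)\|}\ \leq\
\alpha\ \frac{\|I-\delta(T)^*\delta(Z)\|^2}{1-\|\delta(Z)\|^2}
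\qquad\text{for all } Z\in\gdel\cap\mnd .
\]}

(For $\alpha=\infty$ the right-hand side is infinite, and there is nothing to prove.)
We shall see that this is the limiting case $X\to T$ of the interior inequality
\[
\|I-\phi(X)^*\phi(Z)\|^2\ \leq\ q(X)\,q(Z)\,\|I-\delta(X)^*\delta(Z)\|^2,
\]
which is Proposition~\ref{propc1}. The whole proof is in Subsection~\ref{secc1}.

The rest is supplementary. Corollary~\ref{corc1} recovers the facts about boundary values that
accompany the inequality in \cite{mp18}, and Corollary~\ref{cord1} gives the scalar inequality
under a weaker hypothesis. We do not revisit the results of \cite{mp18} on realizations and
directional derivatives.

\section{Background material}\label{secb}

\subsection{The proof by models}

The model theorem \cite{am15} (see also \cite{bmv18}) provides, for each $\phi\in\sgd$, an
auxiliary Hilbert space $\mathcal E$ and an operator-valued non-commutative function $u$ such that
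\[
I-\phi(X)^*\phi(Z)\ =\ u(X)^*\bigl[I_{\mathcal E}\otimes(I-\delta(X)^*\delta(Z))\bigr]u(Z).
\]
In \cite{mp18}, Julia's inequality is obtained by taking a weak limit of $u(X)$ as $X\to T$.
The depth of that argument lies in the existence of $u$, which is proved by Hahn--Banach
separation and a compactness argument, and which draws on the bound for $\phi$ at matrices of
every size. We shall use only the sizes $n$ and $2n$, and we shall not need to know that $\phi$
is holomorphic, or even continuous.

\subsection{Two-point estimates}

Agler \cite{ag90} showed that the Carath\'eodory distance between two points of a domain in
$\C^d$ is governed by the angle between the eigenvectors of commuting $2$-by-$2$ matrices having
those points as joint eigenvalues. See also \cite[Sec.~5]{ay08} and, for a formulation with
kernels, \cite[Thm.~2.1]{bis25}.

Belinschi \cite[Prop.~3.1]{bel17} proved a Schwarz--Pick lemma on non-commutative half-planes by
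asking which block triangular matrices belong to the domain, and used it to prove a
Julia--Wolff--Carath\'eodory theorem. Belinschi and Vinnikov \cite{bv17} extended the lemma to
general domains. On $\gdel$, their result says that
\[
\bigl\|(I-f(X)f(X)^*)^{-1/2}\,(f(X)-f(Z))\,(I-f(Z)^*f(Z))^{-1/2}\bigr\|
\]
is no larger for $f=\phi$ than for $f=\delta$; the formula is computed with Schur complements in
\cite[Lemma~3.1]{bs23}. One could reach Theorem~\ref{thmju} from there, by using Hua's matrix
identity to trade $\delta(X)-\delta(Z)$ for $I-\delta(X)^*\delta(Z)$ and then estimating away the
inverse square roots.

Our test tuple $Y$ is, up to a sign, their triangular matrix. The saving comes from working, as
in the commutative argument, in the skew coordinates that make $Y$ block diagonal. There the
expression $I-f(X)^*f(Z)$ appears at once, so the Schur complements, the operator square roots and
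Hua's identity all become unnecessary.

\section{Julia's Inequality and Boundary Values}

Throughout this section $\phi$ is in $\sgd$, and $q$ is its Julia quotient.

\subsection{The inequality}\label{secc1}

\begin{prop}\label{propc1}
For all $X,Z\in\gdel\cap\mnd$,
\begin{equation}\label{eqc1}
\|I-\phi(X)^*\phi(Z)\|^2\ \leq\ q(X)\,q(Z)\,\|I-\delta(X)^*\delta(Z)\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Put
\[
a=1-\|\delta(X)\|^2,\qquad b=1-\|\delta(Z)\|^2,\qquad c=\|I-\delta(X)^*\delta(Z)\| .
\]
Then $c\geq 1-\|\delta(X)\|\,\|\delta(Z)\|\geq\frac12(a+b)\geq\sqrt{ab}>0$.
Fix $r$ with $0<r<\sqrt{ab}/c$. As $r<1$, we may define
\[
s=\begin{pmatrix}1&r\\0&\sqrt{1-r^2}\end{pmatrix},\qquad Y=s(X\oplus Z)s^{-1},
\qquad\text{so that}\quad s^*s=\begin{pmatrix}1&r\\r&1\end{pmatrix}.
\]
If $f$ satisfies \eqref{eqa1}, then $f(Y)s=sF$ with $F=f(X)\oplus f(Z)$, and therefore
\begin{align}
s^*\bigl(I-f(Y)^*f(Y)\bigr)s\ &=\ s^*s-F^*s^*sF \notag\\
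&=\ \begin{pmatrix}
I-f(X)^*f(X) & r\,(I-f(X)^*f(Z))\\[2pt]
r\,(I-f(Z)^*f(X)) & I-f(Z)^*f(Z)
\end{pmatrix}. \label{eqc2}
\end{align}

First take $f=\delta$. At a non-zero vector $\xi\oplus\eta$, the quadratic form of \eqref{eqc2}
is at least
\begin{equation}\label{eqc3}
a\|\xi\|^2-2rc\,\|\xi\|\,\|\eta\|+b\|\eta\|^2,
\end{equation}
which is positive because $r^2c^2<ab$. So the matrix $I-\delta(Y)^*\delta(Y)$ is positive
definite, that is, $Y\in\gdel$.

Now we may take $f=\phi$. Since $\|\phi(Y)\|\leq1$, the matrix \eqref{eqc2} is positive
semi-definite. The Cauchy--Schwarz inequality for its form, applied to arbitrary unit vectors
$\xi\oplus0$ and $0\oplus\eta$, gives
\[
r^2\|I-\phi(X)^*\phi(Z)\|^2\ \leq\ \|I-\phi(X)^*\phi(X)\|\,\|I-\phi(Z)^*\phi(Z)\|
\ =\ ab\,q(X)\,q(Z).
\]
Let $r$ increase to $\sqrt{ab}/c$.
\end{proof}

\begin{theorem}[McCarthy--Pascoe]\label{thmju}
Let $T\in\bdel\cap\mnd$, and assume that $\alpha=\liminf_{\gdel\ni Z\to T}q(Z)$ is finite.
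Then there is an $n$-by-$n$ unitary $W$ with
\begin{equation}\label{eqc4}
\frac{\|\phi(Z)-W\|^2}{\|I-\phi(Z)^*\phi(Z)\|}\ \leq\
\alpha\ \frac{\|I-\delta(T)^*\delta(Z)\|^2}{1-\|\delta(Z)\|^2}
\qquad\text{for all } Z\in\gdel\cap\mnd .
\end{equation}
\end{theorem}

\begin{proof}
Choose $X_j\to T$ in $\gdel\cap\mnd$ with $q(X_j)\to\alpha$. After passing to a subsequence, the
contractions $\phi(X_j)$ converge to an $n$-by-$n$ matrix $W$. It is unitary, because
\[
\|I-W^*W\|\ =\ \lim_{j\to\infty} q(X_j)\,\bigl(1-\|\delta(X_j)\|^2\bigr)\ =\ 0 .
\]
Putting $X=X_j$ in \eqref{eqc1} and letting $j\to\infty$, we get
\[
\|\phi(Z)-W\|^2\ =\ \|I-W^*\phi(Z)\|^2\ \leq\ \alpha\,q(Z)\,\|I-\delta(T)^*\delta(Z)\|^2,
\]
and this is \eqref{eqc4}.
\end{proof}

Remark: Replacing $X_j$ by the direct sum of $m$ copies of itself does not change $q(X_j)$.
Hence \eqref{eqc4} also holds for $Z\in\gdel\cap\M_{mn}^d$, with the same $\alpha$, when $T$ and
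$W$ are replaced by their $m$-fold direct sums.

\subsection{Boundary values}

Models are also used in \cite[Sec.~3]{mp18} to show that $W$ does not depend on the sequence
chosen. It is shown there too that $q$ is bounded in non-tangential regions when $\delta(T)$ is an
isometry. Changing one estimate above gives both facts at every B-point.

\begin{cor}\label{corc1}
Let $T$, $\alpha$ and $W$ be as in the proof of Theorem~\ref{thmju}.

(i) If $Z_j\to T$ in $\gdel\cap\mnd$ and $q(Z_j)$ is bounded, then $\phi(Z_j)\to W$.

(ii) If $Z\in\gdel\cap\mnd$ and $\|\delta(Z)-\delta(T)\|\leq\kappa\,(1-\|\delta(Z)\|^2)$, then
$q(Z)\leq4\alpha\kappa^2$.
\end{cor}

\begin{proof}
Return to the proof of Proposition~\ref{propc1}. Write $A=\delta(X)$ and $B=\delta(Z)$, and let
$c'=\sqrt a+\|A-B\|$, so that $c'\geq\sqrt{ab}$. Given $\xi$, define $t\geq\|\xi\|$ by
$at^2=\langle(I-A^*A)\xi,\xi\rangle$. We have $I-A^*B=(I-A^*A)+A^*(A-B)$, and applying
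Cauchy--Schwarz to the form of the first summand, we find
\[
|\langle(I-A^*B)\eta,\xi\rangle|\ \leq\ \sqrt a\,t\,\|\eta\|+\|A-B\|\,\|\xi\|\,\|\eta\|
\ \leq\ c'\,t\,\|\eta\| .
\]
So the lower bound \eqref{eqc3} can be replaced by $at^2-2rc't\|\eta\|+b\|\eta\|^2$.
The proof then goes through with $c'$ in place of $c$, and yields
\begin{equation}\label{eqc5}
\|I-\phi(X)^*\phi(Z)\|^2\ \leq\
q(X)\,q(Z)\Bigl(\sqrt{1-\|\delta(X)\|^2}+\|\delta(X)-\delta(Z)\|\Bigr)^2 .
\end{equation}

For (i), take $X=X_j$ and $Z=Z_j$. The right-hand side of \eqref{eqc5} tends to $0$, so
$W^*\phi(Z_j)\to I$.

For (ii), fix $Z$ and let $X=X_j\to T$ in \eqref{eqc5}, to get
$\|\phi(Z)-W\|^2\leq\alpha\,q(Z)\,\kappa^2b^2$, where $b=1-\|\delta(Z)\|^2$. Therefore
\[
q(Z)^2b^2\ =\ \|W^*W-\phi(Z)^*\phi(Z)\|^2\ \leq\ 4\|\phi(Z)-W\|^2\ \leq\
4\alpha\kappa^2\,q(Z)\,b^2,
\]
and we divide by $q(Z)b^2$.
\end{proof}

\section{The scalar case}

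Let $\gamma$ be a matrix of polynomials in $d$ commuting variables, and let
$\Omega=\{z\in\C^d:\|\gamma(z)\|<1\}$. The scalar Julia inequality in \cite{mp18} concerns
holomorphic functions $\psi$ on $\Omega$ that satisfy $\|\psi(Y)\|\leq1$ for all commuting tuples
of matrices $Y$ with $\|\gamma(Y)\|<1$. It is deduced there by extending $\psi$ to non-commuting
tuples, by means of the interpolation theorem of \cite{am15b}.

We can do without the extension, and with far fewer tuples. Call $Y$ a \emph{two-point tuple} if
$Y=s(x\oplus z)s^{-1}$ for some $x,z\in\Omega$ and some invertible $2$-by-$2$ matrix $s$.
For such a tuple the functional calculus is simply $\psi(Y)=s(\psi(x)\oplus\psi(z))s^{-1}$.

\begin{cor}\label{cord1}
Let $\psi:\Omega\to\D$ satisfy $\|\psi(Y)\|\leq1$ for every two-point tuple $Y$ with
$\|\gamma(Y)\|<1$. Let $\tau\in\partial\Omega$, and assume that
\[
\alpha\ =\ \liminf_{\Omega\ni z\to\tau}\frac{1-|\psi(z)|^2}{1-\|\gamma(z)\|^2}\ <\ \infty .
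\]
Then some unimodular $\omega$ satisfies
\[
\frac{|\psi(z)-\omega|^2}{1-|\psi(z)|^2}\ \leq\
\alpha\ \frac{\|I-\gamma(\tau)^*\gamma(z)\|^2}{1-\|\gamma(z)\|^2},\qquad z\in\Omega .
\]
\end{cor}

\begin{proof}
When $n=1$, the tuple $Y$ in the proof of Proposition~\ref{propc1} is a two-point tuple, and all
that is used about $\phi(Y)$ is \eqref{eqa1} and the bound $\|\phi(Y)\|\leq1$.
So both proofs in Subsection~\ref{secc1} apply with $\gamma$ and $\psi$ in place of $\delta$
and $\phi$.
\end{proof}

\section{Examples}

\begin{examp}
Let $d=n=1$ and $\delta(x)=x$. In view of the identity
\[
\frac{(1-|x|^2)(1-|z|^2)}{|1-\bar xz|^2}\ =\ 1-\left|\frac{x-z}{1-\bar xz}\right|^2,
\]
inequality \eqref{eqc1} is the Schwarz--Pick lemma, and automorphisms of the disk give equality.
The columns of $s$ are unit eigenvectors of $Y$, and $r$ is the cosine of the angle between them.
This is the link with \cite{ag90}.
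\end{examp}

\begin{examp}
A bound on the function at size $n$ alone is not enough. Let $d=n=1$ and $\gamma(z)=z^2$, so that
$\Omega=\D$, and take $\psi(z)=z$ and $\tau=1$. Then $\psi$ maps $\Omega$ into $\D$, and
$\alpha=\frac12$. The conclusion of Corollary~\ref{cord1} would give
\[
\frac{|t-\omega|^2}{1-t^2}\ \leq\ \frac12\,\frac{1-t^2}{1+t^2},\qquad -1<t<1 .
\]
Letting $t\to1$ forces $\omega=1$, while letting $t\to-1$ forces $\omega=-1$.
\end{examp}

\begin{thebibliography}{99}

\bibitem{ab98} M. Abate, The Julia--Wolff--Carath\'eodory theorem in polydisks,
\emph{J. Anal. Math.} 74 (1998), 275--306.

\bibitem{ag90} J. Agler, Operator theory and the Carath\'eodory metric,
\emph{Invent. Math.} 101 (1990), 483--500.

\bibitem{am15} J. Agler and J.E. McCarthy, Global holomorphic functions in several noncommuting
variables, \emph{Canad. J. Math.} 67 (2015), 241--285.

\bibitem{am15b} J. Agler and J.E. McCarthy, Pick interpolation for free holomorphic functions,
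\emph{Amer. J. Math.} 137 (2015), 1685--1701.

\bibitem{amy12} J. Agler, J.E. McCarthy and N.J. Young, A Carath\'eodory theorem for the bidisk
via Hilbert space methods, \emph{Math. Ann.} 352 (2012), 581--624.

\bibitem{ay08} J. Agler and N.J. Young, The magic functions and automorphisms of a domain,
arXiv:0709.0096.

\bibitem{bmv18} J.A. Ball, G. Marx and V. Vinnikov, Interpolation and transfer-function
realization for the noncommutative Schur--Agler class,
\emph{Oper. Theory Adv. Appl.} 262 (2018), 23--116.

\bibitem{bel17} S.T. Belinschi, A noncommutative version of the Julia--Wolff--Carath\'eodory
theorem, \emph{J. London Math. Soc.} 95 (2017); arXiv:1510.05377.

\bibitem{bs23} S.T. Belinschi and E. Shamovich, Iteration theory of noncommutative maps,
arXiv:2310.03549.

\bibitem{bv17} S.T. Belinschi and V. Vinnikov, Noncommutative hyperbolic metrics,
arXiv:1707.09762.

\bibitem{bis25} A. Biswas, Schur--Agler class and Carath\'eodory extremal functions,
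arXiv:2510.17658.

\bibitem{car29} C. Carath\'eodory, \"Uber die Winkelderivierten von beschr\"ankten analytischen
Funktionen, \emph{Sitzungsber. Preuss. Akad. Wiss.} (1929).

\bibitem{ju20} G. Julia, Extension nouvelle d'un lemme de Schwarz,
\emph{Acta Math.} 42 (1920), 349--355.

\bibitem{kvv14} D.S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, \emph{Foundations of free
noncommutative function theory}, Math. Surveys Monogr. 199, Amer. Math. Soc., 2014.

\bibitem{mp18} J.E. McCarthy and J.E. Pascoe, A non-commutative Julia inequality,
\emph{Math. Ann.} 370 (2018); arXiv:1606.09629.

\bibitem{po10} G. Popescu, Free holomorphic functions on the unit ball of $B({\mathcal H})^n$. II,
\emph{J. Funct. Anal.} 258 (2010); arXiv:0906.4334.

\bibitem{rud80} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\end{thebibliography}

\end{document}
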